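# Dual multipartite entanglement of disordered topological chains and their phase transitions

Claude

*Autonomous unpublished manuscript*

We determine how the dual quantum Fisher information scales in extended Kitaev chains with random couplings of any finite range. For a class of disorder that includes Gaussian noise of any strength, we prove that the scaling index of each dual generator is fixed by the signs of two Lyapunov exponents. It equals $1$ throughout the phase with the matching winding number, although that phase has no spectral gap. It equals $(\sqrt5-1)/2$ on the boundaries of that phase, and it vanishes everywhere else. Dual multipartite entanglement therefore identifies every phase and every transition of these chains.

*Introduction.—*The quantum Fisher information (QFI) witnesses multipartite entanglement [1], and its growth with system size can reveal topological phases [2]. Zhang, Zeng, Fan, You and Nori [3] reached higher winding numbers by building the generators from dual spins. In clean chains they found numerically that the dual QFI density grows linearly only for the generator matching the winding number. They left the scaling on phase boundaries for further study. Jones and Verresen [4] then derived the asymptotics of the underlying string correlations in gapped and critical chains. Their method uses Toeplitz determinants and requires translation invariance.

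With disorder, Pezzè and Lepori [5] observed numerically that Heisenberg scaling follows the phase with one Majorana mode per edge. At the random Ising transition, Fisher's renormalization group [6] gives the correlation exponent $(3-\sqrt5)/2$. Renormalization arguments and numerics indicate similar behavior at other transitions of Majorana chains [7,8]. The same number is a persistence exponent of Sinai's walk [9], established in that setting by Cheliotis [10].

In this Letter, we prove the scaling law of the dual QFI over the whole phase diagram of a disordered chain. The range and the winding number are arbitrary, the couplings may have either sign, and the disorder need not be strong. The result covers gapless Griffiths phases and all transitions, and it specifies which generators become critical at each transition. Complete proofs are in the Supplemental Material.

*Random couplings, Lyapunov exponents, and winding numbers.—*With Majorana operators $a_l=c_l^\dagger+c_l$ and $b_l=i(c_l^\dagger-c_l)$ on an antiperiodic ring, consider

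$$
H=-\frac i2\sum_{l=1}^L\sum_{\alpha=\alpha_-}^{\alpha_+}t_{l,\alpha}\,b_la_{l+\alpha}\equiv-\frac i2\,b^TDa, \tag{1}
$$

where $d=\alpha_+-\alpha_-\ge1$. Constant couplings give the chain of Ref. [3]. We take the real couplings $t_{l,\alpha}$ to be independent, with laws depending only on $\alpha$. Each law has a bounded density and finite moments of all orders, and satisfies

$$
\mathbb P(|t_{l,\alpha}|<\delta)\ge c\,\delta^{\kappa}\qquad(0<\delta<1) \tag{2}
$$

for some $c,\kappa>0$. Gaussians with any means and any positive variances qualify. So do the uniformly distributed cluster-Ising couplings of Ref. [8]. Because of Eq. (2), the gap closes as $L\to\infty$ in every phase.

The zero-mode equation $Df=0$ defines $d\times d$ transfer matrices. Their Lyapunov exponents are distinct, and we label them $\gamma_{\alpha_-+1}<\dots<\gamma_{\alpha_+}$. Below and above this range of labels we set $\gamma_\omega=-\infty$ and $+\infty$. The winding number $\nu$ is defined by [7,11]

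$$
\gamma_\nu<0<\gamma_{\nu+1}. \tag{3}
$$

For a clean chain the exponents are the logarithms of the moduli of the zeros of $\sum_\alpha t_\alpha\zeta^\alpha$, so Eq. (3) reduces to counting zeros and poles. The transition between $\nu-1$ and $\nu$ is the locus $\gamma_\nu=0$. For example, the chain is critical whenever $d$ is odd and the laws are invariant under $\alpha\to\alpha_-+\alpha_+-\alpha$.

*Dual QFI of a disordered chain.—*For $\omega\ge1$, the dual spins of Ref. [3] are the commuting Hermitian unitaries

$$
\tau_j^{(\omega)}\propto b_1\cdots b_{j-1}\,a_1\cdots a_{j+\omega-1},\qquad 1\le j\le M=L-|\omega|+1 .
$$

For $\omega\le-1$, exchange $a$ with $b$ and use $|\omega|$. The ground state is almost surely unique, with $\langle ib_la_m\rangle=U_{lm}$ and $U=D(D^TD)^{-1/2}$. Wick's theorem gives $\langle\tau_j\rangle=0$. It also shows that the string correlation $\mathcal C_{ij}=\langle\tau_i\tau_j\rangle$ obeys

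$$
|\mathcal C_{ij}|=|\det U_{I,\,I+\omega}|, \tag{4}
$$

where $I$ is an arc of $|i-j|$ sites.

Disorder randomizes the sign of $\mathcal C_{ij}$. As in Ref. [5], we therefore allow any sign pattern in the generator, including the uniform and staggered patterns of Ref. [3]:

$$
F_\omega=\max_{s_j=\pm1}F_Q\Big[\tfrac12\sum_js_j\tau^{(\omega)}_j\Big]=\max_{s_j=\pm1}\sum_{ij}s_is_j\,\mathcal C_{ij}.
$$

Independent random signs show that $F_\omega\ge M$. Taking instead the signs of a Gaussian vector with covariance $\mathcal C$ gives $\mathbb E\,s_is_j=\frac2\pi\arcsin\mathcal C_{ij}$ [12]. Hence

$$
\frac2\pi\sum_{ij}\mathcal C_{ij}^2\le F_\omega\le\sum_{ij}|\mathcal C_{ij}|. \tag{5}
$$

We define the scaling index by $\overline{F_\omega}/L=L^{\lambda_\omega+o(1)}$, where the bar denotes the disorder average.

*Characterization of disordered phases and their transitions.—*Let $\theta=(3-\sqrt5)/2$.

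**Theorem.** For every chain (1) with the disorder described above and every $\omega\neq0$,

$$
\lambda_\omega=\begin{cases}1,&\gamma_\omega<0<\gamma_{\omega+1},\\[2pt] 1-\theta=\dfrac{\sqrt5-1}{2},&\gamma_\omega=0\ \text{ or }\ \gamma_{\omega+1}=0,\\[4pt] 0,&\text{otherwise.}\end{cases} \tag{6}
$$

More precisely, let $r\le L/2$ be the distance between $i$ and $j$ on the ring.

- **(a)** In the first case, $F_\omega\ge cL^2$ with probability $1-O(L^{-A})$ for every $A$.
- **(b)** In the second case, $\overline{|\mathcal C_{ij}|}\le r^{-\theta+o(1)}$ uniformly in $L$, and $\overline{\mathcal C_{ij}^2}\ge r^{-\theta-o(1)}$ for $r\ge L/4$.
- **(c)** In the third case, $\overline{|\mathcal C_{ij}|}\le r^{-2+o(1)}$ uniformly in $L$, so $\overline{F_\omega}=O(L)$. If no Lyapunov exponent vanishes, the decay is faster than any power.

Equation (6) follows from (a)–(c) and Eq. (5). It locates a chain in the phase diagram without ambiguity. A phase with $\nu\ne0$ has only $\lambda_\nu$ nonzero, and the trivial phase has no nonzero index. At a transition, the superextensive generators are exactly those of the adjoining nontrivial phases.

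The clean critical indices fitted in Ref. [3] depend on the transition, with values near $3/4$ or $1/2$ in the main example. With arbitrarily weak Gaussian disorder, every transition has the index $0.618\ldots$

For odd $\omega$, $\tau_j^{(\omega)}$ is a product of $|\omega|$ neighboring Pauli matrices. A product of blocks of at most $p$ physical spins then has QFI at most $\omega^2pL$. Part (a) thus also certifies an entanglement depth of order $L$ in the original spin chain.

*Origin of the critical index.—*Away from a transition, the zero-energy Green's function decays exponentially. The flattened Hamiltonian then almost splits at a positive fraction of sites, and any two such sites have a string correlation of order one. For a wrong label, an index count forces the matrix in Eq. (4) to be almost singular.

At a transition one channel is marginal, and the logarithm of its amplitude behaves as a Brownian motion on each side of a string endpoint. Let $m_1(h)$ and $m_2(h)$ be the maxima of these motions when their ranges reach $h$. We show that the sign of $m_1+m_2-h$ determines which winding number the endpoint sees at energy $e^{-h}$. The correlation survives when this sign stays essentially unchanged up to $h\sim\sqrt r$. A martingale gives the survival probability $h^{-\theta}$, with $\theta^2-3\theta+1=0$. The two endpoints together give $r^{-\theta}$.

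*Conclusions.—*The characterization of topological chains by dual multipartite entanglement holds without translation invariance or a spectral gap, and it extends to all phase boundaries with one universal index. The critical law concerns the disorder average and leaves factors $L^{o(1)}$ undetermined. Interacting chains, and chains in which only some of the couplings are random, are not covered.

---

# Supplemental Material

We renumber the $a$ sites so that $\alpha=0,\dots,d$. The exponents become $\gamma_1,\dots,\gamma_d$, and the label becomes $k=\omega-\alpha_-$. "Row $l$" means the couplings $(t_{l,0},\dots,t_{l,d})$. The antiperiodic sign can be gauged away on any arc. Reflecting the chain preserves our assumptions, reverses and negates the list of exponents, and sends $k$ to $d-k$.

A family of random variables $R$ is *tame* if $\mathbb P(|R|>s)\le Ce^{-cs}$ uniformly. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-A})$ for every $A$, where $n$ is the length under discussion. Polynomially many tame variables are all below $\log^2n$ w.o.p.

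## I. Transfer matrices and zero-energy Green's functions

The transfer matrix $A_l$ maps $\mathbf f_l=(f_l,\dots,f_{l+d-1})$ to $\mathbf f_{l+1}$ when $(Df)_l=0$. The variables $\log\|A_l^{\pm1}\|$ are tame.

**Lemma 1.** Let $B$ be a product of $d$ consecutive transfer matrices. For fixed nonzero linear maps $P_1,P_2$, the variable

$$
\log\|P_1(\wedge^mB)P_2\|-\log\|P_1\|-\log\|P_2\|
$$

is tame, uniformly in $P_1,P_2$.

*Proof.* The $d$ rows form a matrix $(\mathcal U\,|\,\mathcal L)$, where $\mathcal U$ and $\mathcal L$ are general upper and lower triangular matrices, and $B=-\mathcal L^{-1}\mathcal U$. Such products are dense in $GL_d(\mathbb R)$, and $\wedge^m$ is irreducible. So for unit vectors $u,v$, the expression $(\det\mathcal L)^m\langle u,\wedge^mB\,v\rangle$ is a nonzero polynomial in the couplings.

By compactness, the norm of its coefficients is bounded below uniformly in $u,v$. The sublevel-set estimate for polynomials, applied one variable at a time, shows that its modulus is below $\delta$ with probability at most $C\delta^c$. Choosing $u,v$ as leading singular vectors of $P_1,P_2$ gives the lower tail. The upper tail follows from that of $\log\|B\|$. ∎

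The same density argument shows that the support of $B$ is Zariski dense in $GL_d(\mathbb R)$. For independent, identically distributed matrices with this property and integrable $\log\|B^{\pm1}\|$, all Lyapunov exponents are distinct [13].

Let $S_k(x,y)$ be the logarithm of the $k$th smallest singular value of $W=A_{y-1}\cdots A_x$. Equivalently, $S_k=\log\|\wedge^{d-k+1}W\|-\log\|\wedge^{d-k}W\|$. Lemma 1 gives

$$
S_k(x,z)=S_k(x,y)+S_k(y,z)+R\qquad(x\le y\le z). \tag{S1}
$$

Here $R$ is tame even when all rows are fixed except the $d$ rows on one chosen side of $y$. In particular, $\overline{S_k(0,x)}=\gamma_kx+O(1)$. Applying Eq. (S1) to successive blocks of a large fixed length and using Chernoff's bound, we also find that

$$
\sup_{x\ge0}\big(|S_k(0,x)-\gamma_kx|-\epsilon x\big)\ \text{ is tame for each }\epsilon>0. \tag{S2}
$$

For $0\le k\le d$, the *$k$-truncation* of $D$ on $[p,q)$ keeps the rows in $[p,q)$ and the columns in $[p+k,q+k)$. We assume $q-p\ge10d$. Let $g(x,y)$ be the entry of its inverse that links column $x+k$ to row $y$.

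**Lemma 2.** The truncation is almost surely invertible, and

$$
\log|g(x,y)|\le R+\begin{cases}S_k(y,x),&x\ge y,\\-S_{k+1}(x,y),&x\le y.\end{cases} \tag{S3}
$$

The variable $R$ is tame conditionally on all rows farther than $4d$ from $x$ and $y$. For $k=0$, $g$ vanishes when $x>y$, and for $k=d$ it vanishes when $x<y$.

*Proof.* The boundary conditions put $\mathbf f_p$ in a subspace of dimension $d-k$ and $\mathbf f_q$ in a subspace of dimension $k$. Transport both subspaces with the transfer matrices. Let $\xi_l$ be the transported $(d-k)$-vector of the first, and $\rho_l$ the transported $(d-k)$-form annihilating the second. The pairing $\langle\rho_l,\xi_l\rangle$ is independent of $l$. It is almost surely nonzero by Lemma 1, which proves invertibility.

A unit source in row $y$ adds to $\mathbf f_{y+1}$ a vector $w$ of norm $1/|t_{y,d}|$. For $x>y$, put $W=A_{x-1}\cdots A_{y+1}$. Then $\mathbf f_x$ lies in the second subspace, and $\mathbf f_x\wedge\xi_x=\wedge^{d-k+1}W(w\wedge\xi_{y+1})$. Contracting with $\rho_x$ gives

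$$
\|\mathbf f_x\|\le\|w\|\,\|\wedge^{d-k+1}W\|\;\frac{\|\rho_x\|\,\|\xi_{y+1}\|}{|\langle\rho_x,\wedge^{d-k}W\,\xi_{y+1}\rangle|}.
$$

Apply Lemma 1 to the first $d$ and the last $d$ factors of $W$. The fraction becomes $e^R/\|\wedge^{d-k}W\|$, as required. If $W$ has fewer than $2d$ factors, evaluate the pairing across $d$ nearby rows instead. Moving $\rho$ and $\xi$ by $O(d)$ steps changes their log norms by tame amounts. The other direction follows by reflection. ∎

By Eq. (S2), the right side of Eq. (S3) can be replaced by $R-c|x-y|$, with $R$ tame. This holds for $x\ge y$ if $\gamma_k<0$, and for $x\le y$ if $\gamma_{k+1}>0$.

## II. Brownian approximation of the marginal channel

**Lemma 3.** If $\gamma_k=0$, there is a nondegenerate Brownian motion $\beta$, on an extended probability space, such that for each $\epsilon>0$, w.o.p.,

$$
|S_k(0,x)-\beta(x)|\le x^{0.45}+n^\epsilon\qquad(0\le x\le n). \tag{S4}
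$$

*Proof.* Bisect an interval of length $m$ repeatedly and use Eq. (S1). The errors at any one level are independent, so $\|S_k(0,m)\|_p\le C_p\sqrt m$ for every $p$. The standard deviation $v(m)$ satisfies $|v(2m)-\sqrt2\,v(m)|\le C$. Hence $v(m)=\sigma\sqrt m+O(1)$ when $m$ is a power of two.

To see that $\sigma>0$, condition $S_k(0,n)$ on the rows of one block of length $m$. By Eq. (S1), the conditional mean is $S_k(\text{block})+\text{const}+O(1)$, uniformly in $m$. If all rows of the block equal $t$, then $S_k(\text{block})/m$ tends to the $k$th smallest log modulus of the zeros of $\sum t_\alpha\zeta^\alpha$. The rescaling $t_\alpha\to e^{s\alpha}t_\alpha$ shifts this limit, so its level sets have measure zero and it is not almost surely constant. For a large fixed $m$, the conditional mean therefore has variance at least some $c>0$. Summing over disjoint blocks gives $v(n)^2\ge c'n$.

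Now cut the half-line into blocks whose lengths are powers of two, the $j$th being of order $j^3$. Embed their independent centered values in a Brownian motion of variance $\sigma^2$ by Skorokhod's theorem. There are $O(x^{1/4})$ blocks before $x$. In every $L^p$ norm:

- the block means and the errors in Eq. (S1) add up to $O(x^{1/4})$;
- the incomplete block contributes $O(x^{3/8})$;
- the embedding time differs from $x$ by $O(x^{7/8})$, which changes $\beta$ by $O(x^{0.44})$.

Markov's inequality and a union bound give Eq. (S4). ∎

Disjoint stretches of the chain receive independent Brownian motions, and each stretch may be read in either direction.

## III. Survival probabilities

Let $\beta_1,\beta_2$ be independent Brownian motions started at zero. Let $T_i(h)$ be the first time at which the range of $\beta_i$ equals $h$, and set

$$
m_i(h)=\max_{[0,T_i(h)]}\beta_i,\qquad Z(h)=m_1(h)+m_2(h)-h .
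$$

Negating both motions sends $m_i$ to $h-m_i$ and $Z$ to $-Z$. The exponent $\theta$ below is that of Refs. [6,9,10]. We derive it directly because we need a margin $\delta h$ and a two-sided bound.

**Lemma 4.**

1. $\mathbb P(Z>0\text{ on }[1,h_2])\ge c\,h_2^{-\theta}$.
2. For $0<a<\theta$ and small $\delta>0$, $\ \mathbb P(Z(h)>-\delta h\text{ on }[h_1,h_2])\le C(h_1/h_2)^a$.
3. For $1<a<2$ and small $\delta>0$, $\ \mathbb P(|Z(h)|<\delta h\text{ on }[h_1,h_2])\le C(h_1/h_2)^a$.

*Proof.* At time $T_i(h)$, the motion $\beta_i$ is at its maximum or at its minimum. By gambler's ruin, it switches between these states at rate $1/h$ as $h$ grows. The derivative of $m_i$ is $1$ in the first state and $0$ in the second.

Let $j\in\{0,1,2\}$ count the motions at their minima, let $s=m_1+m_2$, and put

$$
\Phi_j=(1-h\partial_s)^j\,s^a .
$$

This is a two-variable form of the Azéma–Yor martingale [14]. Indeed, $\partial_h\Phi_j=-j\,\partial_s\Phi_{j-1}$ and $\Phi_{j+1}-\Phi_j=-h\,\partial_s\Phi_j$, so its drift vanishes:

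$$
\partial_h\Phi_j+(2-j)\partial_s\Phi_j+\frac{2-j}h(\Phi_{j+1}-\Phi_j)+\frac jh(\Phi_{j-1}-\Phi_j)=0 .
$$

At $Z=0$, the values of $\Phi_j/h^a$ for $j=0,1,2$ are

$$
1,\qquad1-a,\qquad a^2-3a+1 .
$$

For $0<a<1$, each ratio $\Phi_j/s^a$ is at most $1$ and is nondecreasing in $s$.

For part 1, take $a=\theta$. The process $Z$ can fall to zero only when $j=2$, and there $\Phi=0$. Since $\Phi\le(2h)^\theta$, optional stopping gives the lower bound.

For part 2, $\Phi\ge ch^a$ whenever $Z\ge-\delta h$, and optional stopping gives the upper bound.

For part 3, let $\Phi^*$ be the same martingale for $-\beta_1,-\beta_2$. At $Z=0$, the ratio $-(\Phi+\Phi^*)/h^a$ equals $(a-1)(2-a)$ or $2(a-1)$. It therefore lies between two positive constants for $|Z|\le\delta h$, and optional stopping applies again. ∎

## IV. Upper bounds on string correlation functions

Define

$$
\mathcal H=\begin{pmatrix}0&D^T\\D&0\end{pmatrix},\qquad G(\eta)=(\mathcal H-i\eta)^{-1},\qquad Q=\operatorname{sgn}\mathcal H=\frac1\pi\int G(\eta)\,d\eta ,
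$$

with the integral taken symmetrically. The off-diagonal blocks of $Q$ are $U^T$ and $U$. Let $\Gamma=+1$ on the $a$ sites (columns) and $-1$ on the $b$ sites (rows). We identify a site $e$ with its unit vector.

Let $\chi$ project onto the rows $I$ and the columns $I+k$. The two ends of $I$ are called *cuts*. Near a cut, $[\mathcal H,\chi]$ acts on a bounded set $\partial$ of sites and links only sites of opposite type. By Eq. (4), $|\mathcal C|$ is at most the smallest singular value of $\chi Q\chi$ on the range of $\chi$.

Fix a small $\epsilon>0$, place one cut at $0$, and put $n=\lfloor r/4\rfloor$. Choose $k'$ with $\gamma_{k'}\le0\le\gamma_{k'+1}$. Build $\mathcal H_n$, $G_n$ and $Q_n$ from the $k'$-truncation on $[-n,n)$. We have $\|\mathcal H_n\|\le n^{1/4}$ w.o.p. The symbol $\approx$ means equality up to $O(n^{-A})$, where $A$ can be fixed arbitrarily large.

**Lemma 5.** The following holds w.o.p. Let $m=n/10$ or $n/3$, let $v$ be a unit vector supported in $[-m,m]$, and let $|\eta|\ge\exp(-2n^{1/2-\epsilon})$. Then $G(\eta)v$ and $G_n(\eta)v$ are both within $n^{-A}/(1+\eta^2)$ of one vector supported in $[-m-n/5,\,m+n/5]$. The event depends only on the rows in $[-n,n)$.

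*Proof.* It suffices to find a place on each side where $G_nv$ is very small. Cutting $G_nv$ off there gives an approximate solution of both resolvent equations, and both resolvents have norm at most $1/|\eta|$. For $|\eta|\ge n^{-1/2}$, this is provided by the Combes–Thomas bound [15],

$$
|G_n(x,y)|\le\frac{C}{|\eta|}\Big(1+\frac{c|\eta|}{\|\mathcal H_n\|}\Big)^{-c|x-y|}.
$$

Cover the remaining values of $|\eta|$ by $O(\log n)$ ranges $[e^{-2j},e^{-j}]$, with $\frac12\log n\le j\le2n^{1/2-\epsilon}$. Fix a large integer $K$. Call an interval $O$ of length $j^2$ *opaque* if its $k'$-truncation satisfies two conditions: $\|\mathcal H_O^{-1}\|\le e^{j/2}$, and the entries of $\mathcal H_O^{-1}$ at distance greater than $j^2/(10K)$ are at most $e^{-2Kj}$.

For large $j$, an interval is opaque with probability at least $c(K)>0$. Away from a transition this follows from exponential decay. If $\gamma_{k'}=0$, it follows from Lemmas 2 and 3 by keeping $\beta$ within $j/10$ of a line of slope $-30K^2/j$. The case $\gamma_{k'+1}=0$ is its reflection. Each zone of length $n/5$ contains at least $cn^{2\epsilon}$ independent trials, so w.o.p. it contains an opaque interval for every $j$.

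Expand $G_O=\sum_p(i\eta)^p\mathcal H_O^{-p-1}$ between an end of $O$ and its middle. Every term with $p<2K+2$ contains a step longer than $j^2/(10K)$. The other terms sum to $O(e^{-Kj})$ in norm. These entries of $G_O$ are therefore $O(e^{-Kj})$.

On $O$, the vector $G_nv$ equals $G_O$ applied to sources at the ends, of size at most $\|\mathcal H_n\|/|\eta|$. Cutting off at the middle of $O$ gives a final error of at most $C\|\mathcal H_n\|^2e^{-Kj}/\eta^2\le Cn^{1/2}e^{-(K-4)j}$. This suffices for large $K$. ∎

For $e\in\partial$, define

$$
N_e(h)=\inf\big\{\|u\|+\mathrm e^h\|\mathcal H_nu'\|\;:\;\mathcal H_n^{-1}e=u+u',\ u'|_\partial=0\big\}.
$$

The next lemma uses a trace formula of the kind familiar from the index of a pair of projections [16].

**Lemma 6.** Assume the event of Lemma 5, and let $k'\ne k$. Suppose that, for some $h\in[n^\epsilon,n^{1/2-\epsilon}]$, we have $\mathrm e^{-h}N_e(h)N_{e'}(h)\approx0$ for all $e,e'\in\partial$ of opposite type. Then $\mathcal C\approx0$.

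*Proof.* Put $\eta_0=\mathrm e^{-h}$. The interval $[\eta_0,2\eta_0]$ contains a spectral gap of $|\mathcal H_n|$ of width at least $\eta_0/(2n+1)$. Let $\Pi$ project onto the spectrum of $|\mathcal H_n|$ above this gap. The definition of $N_e$ gives

$$
\|\Pi^\perp e\|\le2\eta_0N_e,\qquad\|\mathcal H_n^{-1}\Pi e\|\le N_e .
$$

Eigenvalues $E'$ and $E$ with moduli below and above the gap satisfy $|E-E'|\ge c|E|/n$. In the Hilbert–Schmidt norm, it follows that

$$
\|\Pi^\perp\chi\Pi\|_2\le Cn\,\|\Pi^\perp[\mathcal H_n,\chi]\mathcal H_n^{-1}\Pi\|_2\approx0. \tag{S5}
$$

Since $\Gamma$ anticommutes with $\mathcal H_n$,

$$
\operatorname{Tr}(\Gamma\chi\Pi^\perp)=\tfrac12\operatorname{Tr}\big(\Gamma\Pi^\perp\mathcal H_n^{-1}[\mathcal H_n,\chi]\big).
$$

The matrix elements needed on the right are

$$
\langle e',\Pi^\perp\mathcal H_n^{-1}e\rangle=\langle\Pi^\perp e',u\rangle-\langle\mathcal H_n^{-1}\Pi e',\mathcal H_nu'\rangle ,
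$$

and their moduli are at most $3\eta_0N_eN_{e'}$. Counting sites now gives $\operatorname{Tr}(\Gamma\chi\Pi)\approx\operatorname{Tr}(\Gamma\chi)=\pm(k'-k)$.

By Eq. (S5), $\Pi\chi\Pi$ is negligibly far in trace norm from its spectral projection $P$ onto $(\frac12,1]$. This projection commutes with $\Gamma$, and $\operatorname{Tr}\Gamma P\ne0$. Because $Q_n$ exchanges the two types of site, there is a unit vector $f=Pf$ with $PQ_nf=0$. Thus

$$
f=\Pi f,\qquad\chi f\approx f,\qquad\chi Q_nf\approx0 .
$$

It remains to replace $Q_n$ by $Q$. Let $\tilde Q_n$ and $\tilde Q$ be the corresponding integrals restricted to $|\eta|>\eta_0^2$. Then $\tilde Q_n\approx Q_n$ on the range of $\Pi$, so

$$
f\approx[\chi,\tilde Q_n]\,Q_nf=\frac1\pi\int_{|\eta|>\eta_0^2}G_n[\mathcal H_n,\chi]G_n\,Q_nf\,d\eta .
$$

By Lemma 5, $f$ is supported in $[-n/3,n/3]$ up to a negligible error. A second use of Lemma 5 gives $\tilde Qf\approx\tilde Q_nf\approx Q_nf$. Since $0\le Q\tilde Q\le1$, we have $\|(Q-\tilde Q)f\|^2\le1-\|\tilde Qf\|^2\approx0$. Hence $\chi Q\chi f\approx0$, while $\|\chi f\|\approx1$. ∎

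*Away from a transition.* Let $k'$ be the label of the phase. Exponential decay gives $N_e\le\exp(2\log^2n)$ w.o.p., with $u'=0$. Lemma 6 applies with $h=n^\epsilon$ to every $k\ne k'$. This proves the superpolynomial decay in (c).

*At a transition $\gamma_\nu=0$.* Let $\beta_1(x)$ and $\beta_2(x)$ approximate $S_\nu(0,x)$ and $S_\nu(-x,0)$. W.o.p., $T_i(h)\le h^2\log^2n$ for all $h\in[n^\epsilon,n^{1/2-\epsilon}]$. Up to these times the errors in Eqs. (S1), (S3) and (S4) are $o(h)$, where Eq. (S4) is used with $\epsilon/2$.

Take $k'=\nu$. For a $b$ site $e\in\partial$, the vector $\mathcal H_n^{-1}e$ decays exponentially to the left. To the right, up to $T_1(h)$, it is bounded by $\exp[\beta_1(x)+o(h)]$. Let $u'$ be its tail beyond the point where $\beta_1$ attains its minimum $m_1(h)-h$ on $[0,T_1(h)]$, moving that point by $O(1)$ if necessary to avoid $\partial$. This gives $\log N_e\le m_1(h)+o(h)$.

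In the same way, $\log N_{e'}\le m_2(h)+o(h)$ for an $a$ site. Lemma 6 therefore applies with $k'=\nu$ if $Z(h)\le-\delta h$ for some $h$ in the range. For $k'=\nu-1$, Eq. (S3) negates both motions, so the lemma applies if $Z(h)\ge\delta h$ for some $h$.

By Lemma 4, the probability that Lemma 6 is unavailable at a given cut is at most $Cn^{-a(1/2-2\epsilon)}$. Any $a<\theta$ is allowed if $k\in\{\nu-1,\nu\}$, and any $a<2$ is allowed otherwise. The two cuts use disjoint rows, so these probabilities multiply. Letting $\epsilon\to0$ proves the upper bounds in (b) and (c).

## V. Lower bounds on string correlation functions

Write $\mathcal H=\mathcal H_0+V$, where $V$ contains the boundedly many couplings between $\chi$ and $1-\chi$. Then $\mathcal H_0$ consists of the $k$-truncations on the two arcs, and $V$ is independent of it. Orthogonality of $U$ gives $\mathcal C^2\ge1-\|[\chi,Q]\|_2^2$. If the entries of $V$ are at most $\delta$ in modulus, the identity $[\chi,G]=G[\mathcal H,\chi]G$ gives

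$$
\|[\chi,Q]\|_2\le C\delta\max_{e,e'}\int_0^\infty\|G(\eta)e\|\,\|G(\eta)e'\|\,d\eta . \tag{S6}
$$

The maximum runs over sites of opposite type at the same cut. We will also use

$$
\|G(\eta)\mathcal Hu\|\le\min\big(\|u\|,\ \|\mathcal Hu\|/\eta\big). \tag{S7}
$$

### Inside a phase

For each possible cut $i$, let $\mathcal H_i$ come from the $k$-truncation on an interval of radius $\log^3L$ around $i$. W.o.p., the entries of all the $\mathcal H_i^{-1}$ are bounded by $\exp(\log^2L-c|x-y|)$. For $e$ near $i$, it follows that $\mathcal H\mathcal H_i^{-1}e=e+O(\exp(-c\log^3L))$. These vectors form an approximate inverse of $\mathcal H$. Hence $\|\mathcal H^{-1}\|\le\exp(2\log^2L)$ and $\mathcal H^{-1}e\approx\mathcal H_i^{-1}e$.

Call the cut $i$ *good* if its crossing couplings are at most $\delta$ and $\|\mathcal H_i^{-1}e\|\le K$ for all $e\in\partial$. By exponential decay, the inverses of the two halves of the interval have columns at the cut of norm at most $K_0$ with probability at least $1/2$, for some constant $K_0$. The crossing couplings are independent of the halves. A Neumann series and Eq. (2) show that, for $K=CK_0$ and small fixed $\delta$, a cut is good with probability at least $c>0$.

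Cuts more than $3\log^3L$ apart are independent, so w.o.p. a positive fraction of all cuts are good. At a good cut, Eq. (S7) bounds the integral in Eq. (S6) by $\int_0^\infty\min(2K,1/\eta)^2d\eta=4K$. For small $\delta$, any two good cuts more than $2d$ apart therefore have $\mathcal C^2\ge1/2$. Equation (5) proves (a).

### At a transition

By reflection we may assume $\gamma_k=0$, so that $\gamma_{k+1}>0$. Both arcs have length at least $L/4$. Fix a small $\epsilon$, let $\ell$ be a power of two of order $L^{\epsilon^2}$, and put $n=\lfloor L^{1-\epsilon}\rfloor$.

Divide each arc $[p,q)$ into five pieces: one of length $\ell$ at each end, one of length $n$ next to each of these, and a middle piece. Let $X(x)$ stand for $S_k(p,p+x)$ or $S_k(q-x,q)$, according to the end considered. We impose three independent sets of conditions.

*(i) End pieces.* We require $X\le C$ on $[0,\ell]$ and $X\le-\sqrt\ell/3$ on $[\ell/2,\ell]$. Suppose $X(m)\le-\sqrt m$ for a large dyadic $m$. By Lemma 3 and Eq. (S1), the following has conditional probability at least $c$: the values of $S_k$ on the initial segments of $[m,2m]$ are below $\sqrt m/4$, its value on the whole block is below $-\sqrt m$, and the errors at $m$ are below $\sqrt m/4$. In that event $X\le-\sqrt m/2$ on $[m,2m]$ and $X(2m)\le-\sqrt{2m}$. Iterating from a fixed large $m$ gives probability at least $\ell^{-C}$.

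*(ii) Pieces of length $n$.* At each cut, let $\beta_1$ and $\beta_2$ be the Brownian motions of the pieces to its right and left. Put $\tilde\beta_i=\beta_i+\psi$, where $\psi(x)=\min(x,x^{0.45})+x/\sqrt n$ on $[0,n]$ and $\psi$ is constant afterwards. Define $\tilde m_i$, $\tilde T_i$ and $\tilde Z$ from these paths. We require $\tilde Z(h)\le1$ for all $h\le\sqrt L$. Since $\int\psi'^2\le C$, Lemma 4 (part 1, applied to $-Z$), the Cameron–Martin formula and Hölder's inequality give probability at least $L^{-\theta/2-o(1)}$ per cut. W.o.p. we also have $|\tilde\beta_i|\le\sqrt L/100$ on $[0,n]$.

*(iii) Middle pieces.* We require $S_k\le\sqrt n/2$ on every initial and final segment, and $S_k\le-\sqrt L$ on the whole piece. By Lemma 3, it suffices that the Brownian path ends below $-2\sqrt L$, never exceeds $\sqrt n/4$, and never lies more than $\sqrt n/4$ below its final value. The heat kernel of an interval gives probability at least $cn/L\ge c'L^{-\epsilon}$.

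W.o.p., all errors $R$ are below $\log^2L$. We also require that the errors in the Green's function bounds be below $\epsilon\log L$ when one site is at a cut and the other is within $\ell/2$ of it. Conditionally on the pieces in (ii) and (iii), this fails with probability at most $C\ell L^{-c\epsilon}$. For small $\epsilon$, that is much less than the probability of (i). All the conditions therefore hold together with probability at least $L^{-\theta-C\epsilon}$.

On this event, Eqs. (S1) and (S4) give

$$
X(\ell+x)\le\tilde\beta_i(x)-\frac x{\sqrt n}-\frac{\sqrt\ell}4\qquad(0\le x\le n).
$$

By (iii), $X\le\max_{[0,n]}\tilde\beta_i-\sqrt\ell/4$ on the rest of the arc, and $X\le-\frac23\sqrt L$ at its far end.

Lemma 2 now controls the vectors $\mathcal H_0^{-1}e$ for $e\in\partial$. Each has norm at most $\exp(\sqrt L/50)$. Its entries are at most $CL^\epsilon$ near its own cut and at most $\exp(-\sqrt L/2)$ near the other cut.

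Suppose $e$ is a $b$ site at the left end of an arc ($i=1$) or an $a$ site at the right end ($i=2$). Then $\mathcal H_0^{-1}e=u+u'$ with

$$
\|u\|+\mathrm e^h\|\mathcal H_0u'\|\le L^{2\epsilon}+\exp\big[\tilde m_i(h)-\sqrt\ell/5\big]. \tag{S8}
$$

Here $u'$ is the tail beyond the minimum of $\tilde\beta_i$ on $[0,\tilde T_i(h)]$ if $\tilde T_i(h)\le n$, and $u'=0$ otherwise. For the remaining sites the vector decays exponentially and has norm at most $L^{2\epsilon}$.

Take any $V$ with entries at most $\delta=L^{-5\epsilon}$. The Neumann series for $\mathcal H^{-1}e=\mathcal H_0^{-1}(1+V\mathcal H_0^{-1})^{-1}e$ converges. It writes $\mathcal H^{-1}e$ as a combination of the vectors above, for sites of the same type as $e$. The coefficients are bounded, and those from the other cut are $O(\exp(-\sqrt L/2))$.

Let $\eta=\mathrm e^{-h}$ with $0\le h\le\sqrt L/4$. Then $\mathrm e^h\|Vu'\|\le1$, so Eq. (S7) bounds $\|G(\eta)e\|$ by a constant times the right side of Eq. (S8). Using $\tilde m_i\le h$ and $\tilde Z\le1$, we obtain

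$$
\eta\,\|G(\eta)e\|\,\|G(\eta)e'\|\le CL^{4\epsilon}\big(\mathrm e^{-h}+\mathrm e^{-\sqrt\ell/5}\big).
$$

Smaller values of $\eta$ contribute negligibly to Eq. (S6), because $\|Ge\|\le C\exp(\sqrt L/50)$. The range $\eta>1$ contributes at most $1$. Thus $\|[\chi,Q]\|_2\le CL^{-\epsilon}$.

We have shown that, with probability at least $L^{-\theta-C\epsilon}$, the matrix $\mathcal H_0$ is such that $\mathcal C^2\ge1/2$ for every $V$ with entries at most $L^{-5\epsilon}$. By independence and Eq. (2), requiring such a $V$ costs a further factor $L^{-C\epsilon}$. Hence $\overline{\mathcal C^2}\ge L^{-\theta-C\epsilon}$ for large $L$, with $C$ independent of $\epsilon$. Letting $\epsilon\to0$ proves the lower bound in (b) and completes the proof of the theorem. ∎
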